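\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\StExp}{\mathit{StExp}}
\newcommand{\BBP}{\textsf{BBP}}
\newcommand{\eqB}{=_{\mathsf{BBP}}}          % provable equality
\newcommand{\bit}{{}^{\circledast}}          % binary Kleene star
\newcommand{\tick}{\surd}                    % termination
\newcommand{\tr}[1]{\xrightarrow{#1}}        % transition
\newcommand{\bnd}[1]{\vartriangleright_{#1}} % "is bound for"
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Ex}{\mathcal{E}}

\title{A Short Completeness Proof for\\
       1-Free Regular Expressions Modulo Bisimilarity}
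\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grabmayer and Fokkink (2020) showed that Milner's proof system for regular
expressions as processes, adapted to expressions without the constant~1 and
with binary Kleene star, is complete for bisimilarity. Their proof, like its
later variants, equips process graphs with a hierarchy of nested loops. The
hard part is to obtain such a hierarchy on the bisimulation collapse.

This paper gives a short, self-contained proof of the same theorem in which
no hierarchy is built. We use a single graph property: every set of
transitions that admits an infinite path contains a loop entry. Graphs of
expressions have this property by structural induction, and their collapses
inherit it because paths can be lifted. Finite graphs with the property are
uniquely solvable, because loop entries can be absorbed one at a time into
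the equations without changing the solutions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Salomaa \cite{Sal66} axiomatized language equivalence of Kleene's regular
expressions \cite{Kle56} by finitely many equations and a fixed-point rule.
Milner \cite{Mil84} read the same expressions as processes, adjusted
Salomaa's system to make it sound for bisimilarity, and raised the question
of its completeness. The obstacle is that some finite process graphs are not
bisimilar to any expression, so that the equations describing a graph need
not have a solution.

Completeness results were first obtained for fragments, such as binary star
without $0$ and $1$ \cite{FZ94} and the perpetual loop \cite{Fok97}.
Grabmayer and Fokkink \cite{GF20} then proved completeness of the system
\BBP\ for all expressions with $0$ and binary star, but without~$1$. They
showed that graphs of such expressions have `layered loop existence and
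elimination' (LLEE), that graphs with LLEE are uniquely solvable, and that
LLEE survives bisimulation collapse. For the last step they merge bisimilar
vertices pair by pair. Each pair has to be found in one of three
configurations, and each configuration requires its own repair of the
labeling that witnesses LLEE.

Schmid, Rot, and Silva \cite{SRS21} recast this proof coalgebraically, keeping
the pairwise merging, and Kapp\'e and Schmid \cite{KS25} use the resulting
closure theorem to treat other forms of branching. Grabmayer \cite{Gra22}
refined the LLEE technique to answer Milner's question for all regular
expressions. The work closest to ours is by Zhang and Liu \cite{ZL23}, who
avoid pairwise merging. They derive a loop elimination for the collapse from
the images of `well-structured looping-back charts' of an LLEE graph. They
then convert it into a layered one, and rely on \cite{GF20} for LLEE of
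expressions and for existence and uniqueness of solutions.

In this paper we prove the completeness theorem \cite[Thm.~7.1]{GF20} from
the definitions, without layers or witnesses. Two changes make this possible.

The first is to ask for loops in \emph{all} subgraphs. Given a set $U$ of
transitions, we call $v \tr{a} w$ in $U$ a loop entry if no $U$-path from $w$
can terminate, or go on forever, without visiting~$v$. A graph satisfies HLE
(Hereditary Loop Existence) if every $U$ that admits an infinite path has a
loop entry. Since HLE speaks of all sets of transitions, it can be checked
for the collapse by taking preimages. This takes one paragraph.

The second is to eliminate loops from \emph{equations}. When we delete a loop
entry at $v$, we record the behavior of the loop in a coefficient of the
equation for~$v$. This does not change the solutions. So the order of
deletions is irrelevant, and one induction yields both existence and
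uniqueness of solutions.

We keep the overall plan of \cite{GF20}: solve the collapse, pull the solution
back, and apply uniqueness. The idea of loop elimination and the shape of
formula \eqref{eq:t} also come from there, and Propositions~\ref{prop:id}
and~\ref{prop:pull} are routine facts from that paper, which we reprove.
Preservation of unlayered loop elimination under functional bisimulations was
already reported in \cite{Gra19}, and mapping loops directly into the collapse
is the idea of \cite{ZL23}. Our coefficients play the role of the self-loop
labels in classical state elimination \cite{BM63}.

\section{Preliminaries}\label{sec:prelims}

This section recalls star expressions, their charts, the system \BBP, and
provable solutions. As in \cite{SRS21}, we omit start vertices from charts.

\begin{definition}
The set $\StExp$ of \emph{star expressions} over a set $A$ of \emph{actions}
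is given by
\[
  e,f,g \;::=\; 0 \mid a \mid (f+g) \mid (f\cdot g) \mid (f\bit g)
  \qquad (a\in A).
\]
A further symbol $\tick$ stands for termination, and $\xi,\zeta$ range over
$\StExp\cup\{\tick\}$. We agree that $\tick\cdot\xi$ and $\xi\cdot\tick$ both
denote~$\xi$. This is only notation: $\tick$ never occurs inside an expression.
\end{definition}

\begin{definition}
A \emph{chart} $\Ch=\langle V,T\rangle$ consists of a set $V$ of
\emph{vertices} with $\tick\in V$, and a set
$T\subseteq (V\setminus\{\tick\})\times A\times V$ of \emph{transitions},
written $v\tr{a}w$. It is \emph{finite} if $V$ and $T$ are.

A relation $R$ between the vertices of two charts is a \emph{bisimulation} if
$v\mathrel{R}v'$ implies the following: $v=\tick$ if and only if $v'=\tick$;
for each $v\tr{a}w$ there is $v'\tr{a}w'$ with $w\mathrel{R}w'$; and for each
$v'\tr{a}w'$ there is $v\tr{a}w$ with $w\mathrel{R}w'$. Vertices related by a
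bisimulation are \emph{bisimilar}. A \emph{functional bisimulation} is a map
$\phi$ whose graph is a bisimulation. That is, $\phi(v)=\tick$ if and only if
$v=\tick$, and the transitions from $\phi(v)$ are exactly the images
$\phi(v)\tr{a}\phi(w)$ of the transitions $v\tr{a}w$.
\end{definition}

Bisimilarity on a chart is an equivalence and itself a bisimulation. The
\emph{collapse} of the chart has the equivalence classes $[v]$ as vertices,
with $[\tick]=\{\tick\}$ identified with $\tick$, and a transition
$[v]\tr{a}[w]$ for each $v\tr{a}w$. The map $v\mapsto[v]$ is a surjective
functional bisimulation.

\begin{definition}
The chart $\Ex$ has vertex set $\StExp\cup\{\tick\}$ and the transitions
generated by
\[
  \frac{}{a\tr{a}\tick}
  \qquad
  \frac{e_i\tr{a}\xi}{e_1+e_2\tr{a}\xi}
  \qquad
  \frac{f\tr{a}\xi}{f\cdot g\tr{a}\xi\cdot g}
  \qquad
  \frac{f\tr{a}\xi}{f\bit g\tr{a}\xi\cdot(f\bit g)}
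  \qquad
  \frac{g\tr{a}\xi}{f\bit g\tr{a}\xi}
\]
where $i\in\{1,2\}$. If $e\tr{a}\xi$, then $\xi$ is a \emph{derivative}
of~$e$. By $\Ch(e_1,\dots,e_n)$ we denote the restriction of $\Ex$ to $\tick$
and the vertices reachable from some $e_i$ in zero or more steps. Expressions
$e$ and $f$ are \emph{bisimilar} if a bisimulation between $\Ch(e)$ and
$\Ch(f)$ relates them. They are then also bisimilar as vertices of $\Ch(e,f)$.
\end{definition}

By the convention for $\tick$, these are precisely the rules of
\cite[Def.~2.4]{GF20}.

\begin{example}\label{ex:running}
We borrow the running example of \cite{GF20}. Let $p:=a\cdot(b+b\cdot a)$, and
\[
  v_1:=(c\cdot a+p)\bit 0,\qquad
  v_0:=a\cdot v_1,\qquad
  v_2:=(b+b\cdot a)\cdot v_1 .
\]
The transitions of $\Ch(v_0)$ are
$v_0\tr{a}v_1$, \ $v_1\tr{c}v_0$, \ $v_1\tr{a}v_2$, \ $v_2\tr{b}v_0$, and
$v_2\tr{b}v_1$.
\end{example}

\begin{definition}
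The proof system \BBP\ extends equational logic by:
\[
\begin{array}{ll@{\qquad}ll}
  \text{(B1)} & x+y=y+x
    & \text{(B6)} & x+0=x\\
  \text{(B2)} & (x+y)+z=x+(y+z)
    & \text{(B7)} & 0\cdot x=0\\
  \text{(B3)} & x+x=x
    & \text{(BKS1)} & x\cdot(x\bit y)+y=x\bit y\\
  \text{(B4)} & (x+y)\cdot z=x\cdot z+y\cdot z
    & \text{(BKS2)} & (x\bit y)\cdot z=x\bit(y\cdot z)\\
  \text{(B5)} & (x\cdot y)\cdot z=x\cdot(y\cdot z)
    & \text{(RSP)} & \text{from } x=y\cdot x+z \text{ infer } x=y\bit z.
\end{array}
\]
We write $\eqB$ for provable equality, and put $\tick\eqB\tick$.
\end{definition}

The empty sum is $0$. By (B1)--(B3) and (B6), a finite sum is determined up to
$\eqB$ by its set of summands; we use this tacitly. We also need three derived
laws:
\begin{gather}
  \Bigl(\sum_i a_i\cdot\xi_i\Bigr)\cdot\zeta
     \;\eqB\; \sum_i a_i\cdot(\xi_i\cdot\zeta), \label{eq:distr}\\
  (f\bit g)\cdot\zeta \;\eqB\; f\bit(g\cdot\zeta), \label{eq:star}\\
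  e\eqB f\cdot e+g \quad\Longleftrightarrow\quad e\eqB f\bit g .
     \label{eq:fix}
\end{gather}
The first two are trivial for $\zeta=\tick$. Otherwise \eqref{eq:distr}
follows from (B4), (B5), (B7), and \eqref{eq:star} is (BKS2). The two
directions of \eqref{eq:fix} follow from (RSP) and (BKS1).

\begin{definition}
A \emph{valuation} of a finite chart $\langle V,T\rangle$ is a map $s$ on $V$
with $s(\tick)=\tick$ and $s(v)\in\StExp$ for $v\neq\tick$. It is a
\emph{provable solution} if
\[
  s(v)\;\eqB\;\sum_{(v\tr{a}w)\in T} a\cdot s(w)
  \qquad\text{for all } v\neq\tick .
\]
Uniqueness of solutions always means uniqueness up to $\eqB$ at every vertex.
\end{definition}

\begin{proposition}[cf.\ \cite{Ant96} and {\cite[Prop.~2.9]{GF20}}]
\label{prop:id}
The chart $\Ch(e_1,\dots,e_n)$ is finite, and the identity map is a provable
solution of it.
\end{proposition}

\begin{proof}
Let $D(e)$ be the set of vertices reachable from $e$ in at least one step.
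Then $D(0)=\varnothing$, $D(a)=\{\tick\}$, $D(f+g)=D(f)\cup D(g)$, and
\[
  D(f\cdot g)\subseteq \bigl(D(f)\cdot g\bigr)\cup D(g),\qquad
  D(f\bit g)\subseteq \bigl(D(f)\cdot(f\bit g)\bigr)\cup D(g),
\]
because each right-hand side is closed under transitions and contains the
derivatives of the expression on the left. So by induction $D(e)$ is finite,
as is the set of transitions from~$e$.

It remains to show $e\eqB\sum_{e\tr{a}\xi}a\cdot\xi$, again by induction
on~$e$. The cases $0$, $a$, and $f+g$ are immediate. For $f\cdot g$, expand
$f$ by the induction hypothesis and apply \eqref{eq:distr}. For $e=f\bit g$,
start from $e\eqB f\cdot e+g$, expand $f$ and $g$, and apply \eqref{eq:distr}.
\end{proof}

\section{Hereditary loop existence}\label{sec:HLE}

Once a process has entered the body of an iteration, it must come back before
it can terminate. It can stay away forever only by means of an inner
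iteration. We now turn this observation into a property of charts, and verify
it for $\Ex$.

\begin{definition}
Let $U$ be a set of transitions of a chart. A \emph{$U$-path} is a path,
possibly of length zero, with all transitions in~$U$. A \emph{$U$-run} is a
$U$-path that is infinite or ends in~$\tick$. We say that $w$ is
\emph{bound for} $v$, written $w\bnd{U}v$, if every $U$-run from $w$
visits~$v$. Here a path also visits its first vertex.

A transition $v\tr{a}w$ in $U$ is a \emph{loop entry of $U$} if $w\bnd{U}v$.
If there is none, $U$ is \emph{entry-free}. A chart satisfies
\emph{hereditary loop existence}, and is an \emph{HLE-chart}, if no entry-free
set $U$ of its transitions admits an infinite $U$-path.
\end{definition}

The relation $\bnd{U}$ is a variant of strong post-dominance in control flow
graphs \cite{PC90}. Paths that get stuck outside $\tick$ are not runs, so
$w\bnd{U}v$ may hold vacuously. In the terms of \cite[Def.~3.1]{GF20}, a loop
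entry is subject to (L2) and (L3), but not to (L1). The following facts are
immediate from the definition.
\begin{itemize}
  \item[(R1)] The relation $\bnd{U}$ is reflexive and transitive.
  \item[(R2)] If $w\notin\{v,\tick\}$, then $w\bnd{U}v$ if and only if
    $u\bnd{U}v$ for all $U$-successors $u$ of $w$.
  \item[(R3)] $w\bnd{U}\tick$ if and only if there is no infinite $U$-path
    from $w$.
  \item[(R4)] $\tick\bnd{U}v$ only if $v=\tick$.
\end{itemize}

\begin{example}
The set of all five transitions in Ex.~\ref{ex:running} has the loop entries
$v_1\tr{c}v_0$ and $v_1\tr{a}v_2$. The transition $v_0\tr{a}v_1$ is not one,
since a run can alternate between $v_1$ and $v_2$. It becomes one when
$v_1\tr{a}v_2$ is left out. By contrast, the four transitions $x\tr{a}y$,
$y\tr{a}x$, $x\tr{b}\tick$, $y\tr{c}\tick$ form an entry-free set with an
infinite path, so they do not occur together in any HLE-chart.
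\end{example}

For a set $U$ of transitions of $\Ex$ and an expression $g$, let $U/g$ be the
set of transitions $e\tr{a}\xi$ of $\Ex$ for which
$e\cdot g\tr{a}\xi\cdot g$ lies in~$U$.

\begin{lemma}\label{lem:context}
If $\xi\bnd{U/g}\zeta$, then $\xi\cdot g\bnd{U}\zeta\cdot g$. Consequently, if
$U$ is entry-free, then so is $U/g$.
\end{lemma}

\begin{proof}
Follow a $U$-run from $\xi_0\cdot g$, where $\xi_0:=\xi$. If it has arrived at
$\xi_i\cdot g$ with $\xi_i\neq\tick$, then it has a next step. By the rule for
products, this step leads to $\xi_{i+1}\cdot g$ for some $\xi_i\tr{a}\xi_{i+1}$
in $U/g$. We continue forever, or until $\xi_i=\tick$, and obtain a $U/g$-run
$\xi_0,\xi_1,\dots$ from $\xi$. It visits $\zeta$, so the given run visits
$\zeta\cdot g$. In particular, a loop entry $e\tr{a}\xi$ of $U/g$ yields the
loop entry $e\cdot g\tr{a}\xi\cdot g$ of $U$.
\end{proof}

\begin{proposition}\label{prop:HLE}
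The chart $\Ex$ satisfies HLE, and hence so does every $\Ch(e_1,\dots,e_n)$.
\end{proposition}

\begin{proof}
We show by induction on $e$ that
\begin{equation}\label{eq:claim}
  \xi\bnd{U}\tick
  \quad\text{for every derivative $\xi$ of $e$ and every entry-free $U$.}
\end{equation}
By (R2) this implies $e\bnd{U}\tick$, which by (R3) proves the proposition.

The cases $0$ and $a$ are trivial, and a derivative of $f+g$ is one of $f$ or
of~$g$. For the other two cases, fix an entry-free $U$. For any expression
$h$, the set $U/h$ is entry-free by Lem.~\ref{lem:context}. So the induction
hypothesis for $f$ applies to $U/h$, and the same lemma with $\zeta=\tick$
gives
\begin{equation}\label{eq:return}
  \xi\cdot h\bnd{U}h \quad\text{for every derivative $\xi$ of $f$.}
\end{equation}

\emph{Case $e=f\cdot g$.} Each derivative of $e$ is $\xi\cdot g$ for a
derivative $\xi$ of $f$. By \eqref{eq:return} and the induction hypothesis for
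$g$ we have $\xi\cdot g\bnd{U}g\bnd{U}\tick$.

\emph{Case $e=f\bit g$.} The derivatives of $g$ are bound for $\tick$ by the
induction hypothesis. Every other derivative of $e$ is $\xi\cdot e$ for a
derivative $\xi$ of $f$, and $\xi\cdot e\bnd{U}e$ by \eqref{eq:return}. No
transition from $e$ to such a vertex lies in $U$, since it would be a loop
entry. Thus all $U$-successors of $e$ are derivatives of $g$, and
$e\bnd{U}\tick$ by (R2). Therefore $\xi\cdot e\bnd{U}e\bnd{U}\tick$ as well.
\end{proof}

\section{The completeness proof, in outline}\label{sec:outline}

The next two sections supply three facts.
\textbf{(S)}~Every finite HLE-chart has a unique provable solution.
\textbf{(P)}~Provable solutions can be pulled back along functional
bisimulations.
\textbf{(C)}~The collapse of an HLE-chart satisfies HLE.

They are combined as in \cite{GF20}. By (C) and (S), the collapse of
$\Ch(e,f)$ has a solution. By (P), it gives a solution of $\Ch(e,f)$ that is
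constant on bisimilarity classes. By (S), that solution is provably equal to
the identity. So bisimilar vertices of $\Ch(e,f)$ are provably equal.

\section{Solving HLE-charts, and transferring solutions}\label{sec:solve}

Here we prove (P) and (S), beginning with (P).

\begin{proposition}[cf.\ {\cite[Prop.~5.1]{GF20}}]\label{prop:pull}
Let $\phi$ be a functional bisimulation from a finite chart $\Ch_1$ to a finite
chart $\Ch_2$. If $s$ is a provable solution of $\Ch_2$, then $s\circ\phi$ is
one of $\Ch_1$.
\end{proposition}

\begin{proof}
As $\phi(v)=\tick$ exactly if $v=\tick$, the map $s\circ\phi$ is a valuation.
For $v\neq\tick$, the transitions from $\phi(v)$ are the images of those from
$v$. Hence $s(\phi(v))\eqB\sum_{v\tr{a}w}a\cdot s(\phi(w))$.
\end{proof}

For (S), fix a finite chart $\langle V,T\rangle$. We give each equation a
coefficient in which eliminated loops can be stored.

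\begin{definition}
A \emph{system} $\langle U,d\rangle$ consists of a set $U\subseteq T$ and a map
$d\colon V\setminus\{\tick\}\to\StExp$. Its \emph{equation at} $w\neq\tick$,
for a valuation $s$, is
\[
  s(w)\;\eqB\; d(w)\cdot s(w)+\sum_{(w\tr{a}u)\in U}a\cdot s(u).
\]
A \emph{solution} of the system is a valuation that satisfies all these
equations.
\end{definition}

The following lemma solves the equations at the vertices bound for $v$, in
terms of the value at~$v$. The choice $v=\tick$ is allowed.

\begin{lemma}\label{lem:factor}
Let $\langle U,d\rangle$ be a system, $v\in V$, and
$B:=\{w\in V\mid w\neq v,\ w\bnd{U}v\}$. There are star expressions $t_w$, for
$w\in B$, such that a valuation $s$ satisfies the equations at all $w\in B$ if
and only if
\[
  s(w)\eqB t_w\cdot s(v)\qquad\text{for all } w\in B .
\]
\end{lemma}

\begin{proof}
By (R4) we have $\tick\notin B$, and by (R2) all $U$-successors of vertices in
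$B$ lie in $B\cup\{v\}$. No infinite $U$-path stays in $B$, for it would be a
run that avoids~$v$. So we can use well-founded recursion and induction on
$B$, treating successors first. Put $t_v:=\tick$, and for $w\in B$
\begin{equation}\label{eq:t}
  t_w:=d(w)\bit r_w,\qquad\text{where}\quad
  r_w:=\sum_{(w\tr{a}u)\in U}a\cdot t_u .
\end{equation}
Let $w\in B$, and suppose that $s(u)\eqB t_u\cdot s(v)$ for all $U$-successors
$u$ of $w$; for $u=v$ this is automatic. Then
\begin{align*}
  \text{$s$ satisfies the equation at $w$}
   &\iff s(w)\eqB d(w)\cdot s(w)+r_w\cdot s(v) &&\text{by \eqref{eq:distr}}\\
   &\iff s(w)\eqB d(w)\bit(r_w\cdot s(v))      &&\text{by \eqref{eq:fix}}\\
   &\iff s(w)\eqB t_w\cdot s(v)                &&\text{by \eqref{eq:star}.}
\end{align*}
This gives `if' directly, and `only if' by induction on $B$.
\end{proof}

\begin{proposition}\label{prop:solve}
Every finite HLE-chart has a unique provable solution.
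\end{proposition}

\begin{proof}
By (B7), the provable solutions of the chart $\langle V,T\rangle$ are the
solutions of the system $\langle T,d\rangle$ with $d$ constantly~$0$. We show
by induction on $|U|$ that every system $\langle U,d\rangle$ has a unique
solution.

Suppose that $U$ is entry-free. By HLE and (R3), every vertex is bound
for~$\tick$. So Lem.~\ref{lem:factor} with $v=\tick$ says that $s$ is a
solution if and only if $s(w)\eqB t_w$ for all $w\neq\tick$.

Otherwise, take any loop entry $v\tr{a}w$ of $U$. Let $t_w$ be given by
Lem.~\ref{lem:factor} for $\langle U,d\rangle$ and $v$, with $t_w=\tick$ if
$w=v$. Define
\[
  U':=U\setminus\{v\tr{a}w\},\qquad
  d'(v):=d(v)+a\cdot t_w,\qquad
  d'(u):=d(u)\ \text{ for } u\neq v .
\]
The systems $\langle U,d\rangle$ and $\langle U',d'\rangle$ have the same
equations at all vertices other than~$v$. Let $s$ satisfy these common
equations. Since $v\notin B$, the lemma gives $s(w)\eqB t_w\cdot s(v)$; for
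$w=v$ this is trivial. By (B4) and (B5),
\[
  d'(v)\cdot s(v)\;\eqB\; d(v)\cdot s(v)+a\cdot s(w).
\]
So for such $s$ the two equations at $v$ have provably equal right-hand sides.
Hence the two systems have the same solutions, and the induction hypothesis
applies to $\langle U',d'\rangle$.
\end{proof}

\begin{example}
We solve the chart of Ex.~\ref{ex:running}, simplifying by $0+x\eqB x$ and
$0\bit x\eqB x$. For the loop entry $v_1\tr{a}v_2$ we find $t_{v_0}=a$ and
$t_{v_2}=b+b\cdot a$, so its removal gives $d(v_1)=p$. Now $v_0\tr{a}v_1$ is a
loop entry with $t_{v_1}=p\bit c$, and its removal gives
$d(v_0)=a\cdot(p\bit c)$. No transition from $v_0$ is left, so every solution
has $s(v_0)\eqB d(v_0)\bit 0$. For the identity solution this reads
\[
  a\cdot\bigl((c\cdot a+p)\bit 0\bigr)\;\eqB\;\bigl(a\cdot(p\bit c)\bigr)\bit 0 .
\]
The second transition that we removed lies in the body of the first loop. A
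layered elimination would not permit this step.
\end{example}

\section{Preservation of HLE under collapse}\label{sec:collapse}

It remains to prove (C), which holds for every image under a functional
bisimulation.

\begin{proposition}\label{prop:collapse}
Let $\phi$ be a surjective functional bisimulation from $\Ch_1$ to $\Ch_2$. If
$\Ch_1$ satisfies HLE, then so does $\Ch_2$.
\end{proposition}

\begin{proof}
Let $U$ be an entry-free set of transitions of $\Ch_2$. Let $U'$ consist of the
transitions $v\tr{a}w$ of $\Ch_1$ whose image $\phi(v)\tr{a}\phi(w)$ lies
in~$U$. Since $\phi$ is a functional bisimulation, every $U$-path from
$\phi(w)$ lifts, step by step, to a $U'$-path from $w$, and runs lift to runs.
Hence $w\bnd{U'}v$ implies $\phi(w)\bnd{U}\phi(v)$. The image of a loop entry
of $U'$ would thus be a loop entry of $U$, so $U'$ is entry-free. By HLE there
is no infinite $U'$-path. By surjectivity and lifting, there is no infinite
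$U$-path either.
\end{proof}

\section{The completeness theorem, and conclusion}\label{sec:conclusion}

\begin{theorem}[Grabmayer and Fokkink]
The system \BBP\ is complete for bisimilarity of star expressions without $1$
and with binary Kleene star: if $e,f\in\StExp$ are bisimilar, then $e\eqB f$.
\end{theorem}

\begin{proof}
The chart $\Ch:=\Ch(e,f)$ is a finite HLE-chart by Prop.~\ref{prop:id} and
Prop.~\ref{prop:HLE}. So is its collapse, by Prop.~\ref{prop:collapse}. Hence
the collapse has a provable solution $s$, by Prop.~\ref{prop:solve}. Both
$v\mapsto s([v])$ and the identity are provable solutions of $\Ch$, by
Prop.~\ref{prop:pull} and Prop.~\ref{prop:id}. By the uniqueness in
Prop.~\ref{prop:solve} they are provably equal. Since $[e]=[f]$, we conclude
\[
  e\;\eqB\; s([e])\;=\;s([f])\;\eqB\; f . \qedhere
\]
\end{proof}

In the earlier proofs, the layering of loops makes the recursive extraction
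of a solution well-founded, and it must therefore be re-established on the
collapse. Here the nesting of stars in a solution arises from whatever order
of removals is chosen, so only the existence of loops has to be preserved.
Accordingly, Prop.~\ref{prop:collapse} takes over the role of the pair
selection and the three transformations in \cite[Sect.~6]{GF20}, and of the
analysis of images and the conversion to a layered witness in \cite{ZL23}.
Lem.~\ref{lem:factor} and Prop.~\ref{prop:solve} replace the two extraction
functions and the separate existence and uniqueness proofs in
\cite[Sect.~5]{GF20}. Loop levels, star height, normedness, and strongly
connected components are not needed at any point.

Our argument uses that termination is a single sink vertex and that the rule
(RSP) has no side condition. Both depend on the absence of $1$. Whether the
method can also shorten the proof for all regular expressions \cite{Gra22} is
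a question that we leave open.

\end{document}
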